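\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\overline\Gamma}

\begin{document}
\title[Crossing singularities for Hessian quotient equations]{Crossing singularities for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k-l\ge3$, admissible solutions of $(\sigma_k/\sigma_l)(D^2u)=f$ can be singular along submanifolds of dimension $n-k+1$. We prove, with no convexity assumption, that such sheets cannot cross transversally, and that singular flats of the $\sigma_3$ equation cannot meet at all. The main ingredient is a convex hull property for $k$-convex functions of quadratic growth, which we derive from Darroch's theorem on sums of Bernoulli variables.
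\end{abstract}

\maketitle

\section{Introduction}

We study admissible solutions of the Hessian quotient equation
\begin{align}\label{eq}
\left(\frac{\sigma_k}{\sigma_l}\right)(D^2u)=f,\qquad 0\le l<k\le n,\quad k\ge2,\quad \inf f>0.
\end{align}
For constant $f$, it is now known which of these equations have an interior $C^2$ estimate. Lu \cite{Lu1} proved one for convex solutions of $\sigma_3/\sigma_1=f$ in dimension three, and treated $\sigma_n/\sigma_{n-1}$ and $\sigma_n/\sigma_{n-2}$ in \cite{Lu2}. Dong and Zhang \cite{DZ} reached semiconvex solutions for $k-l\le2$. For constant $f$, all convexity assumptions were removed by Li and Wu \cite{LW} for $\sigma_2$, and by Qiu and Yan \cite{QY} for $k-l\le2$.

For $k-l\ge3$ the estimate fails, by the examples of Pogorelov \cite{P}, Urbas \cite{U} and Lu \cite{Lu2}. These solutions are affine, and singular, along a plane of dimension
\begin{align*}
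m=n-k+1.
\end{align*}
We keep this notation throughout. In this range the question becomes which singularities can occur. The singular set of a convex solution was studied by Hu \cite{Hu}. There the set on which $u$ meets a supporting affine function is convex, whereas for admissible solutions it has no such evident structure.

\medskip

The same question underlies the rigidity problem. Chang and Yuan \cite{CY} conjectured that semiconvex entire solutions of $\sigma_k(D^2u)=1$ are quadratic. Shankar and Yuan \cite{SY} proved this for $k=2$, and Qiu, Yan, Zhou and Zhu \cite{QYZZ} proved the analogue for $k-l\le2$. For general $k$, rigidity holds for convex solutions by Zhou and Zhu \cite{ZZ}, and under a positive quadratic lower bound by Hu and Jiao \cite{HJ}. Under a quadratic upper bound, the difficulty is that a blow-down may be singular.

For the complex Monge--Amp\`ere equation this difficulty is real. The function
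\begin{align}\label{complex}
|z_1|^{1/2}|z_2|^{3/2}+|z_1|^{3/2}|z_2|^{1/2}
\end{align}
solves $\det(u_{i\bar j})=1/4$ in $\mathbb C^2$, grows quadratically, and is singular along two crossing lines. (Examples of this type are not new.) Hu and Sheng \cite{HS} found a smooth nonquadratic entire solution with quadratic upper growth.

\medskip

We show that the crossing in \eqref{complex} has no real counterpart, even locally.

\begin{theo}\label{A}
Let $u$ be an admissible viscosity solution of \eqref{eq} near $0\in\R^n$. Let $M_1,\dots,M_N$ be $C^2$ submanifolds of dimension $m$ through $0$. Suppose that $\ell$ is affine, $u(0)=\ell(0)$, and $u\le\ell$ on $M_1\cup\dots\cup M_N$. Then the tangent spaces $T_0M_1,\dots,T_0M_N$ lie in a common hyperplane.
\end{theo}

In particular, two singular sheets on which $u=\ell$ never cross transversally. For $k=3$ we can say more about flat sheets. A \emph{flat} of $u$ is a relatively open piece of an affine $m$-plane on which $u$ is affine. A solution is not $C^2$ at any point of a flat, because an admissible Hessian has positive trace on every $m$-plane.

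\begin{theo}\label{B}
Let $u$ be an admissible viscosity solution of $\sigma_3(D^2u)=f$ with $\inf f>0$. Then two flats of $u$ lying in different planes are disjoint.
\end{theo}

Theorem \ref{A} follows from the next result, which is global.

\begin{theo}\label{C}
Let $w$ be $k$-convex in $\R^n$, with $w(z)\le C(1+|z|^2)$.

\textup{(i)} If $w\le0$ on each member of a family of $m$-dimensional linear subspaces, then $w\le0$ on their span.

\textup{(ii)} If $w$ is an admissible viscosity solution of \eqref{eq}, then all $m$-dimensional subspaces on which $w^+=o(|z|^2)$ at infinity lie in a common hyperplane.
\end{theo}

At the end of the paper we show that $m$ cannot be lowered in (i), and that Theorem \ref{B} fails for $k\ge5$.

\medskip

These results fall short of the conjecture of Chang and Yuan, which we have not been able to prove. They exclude blow-downs that vanish on a spanning family of $m$-planes. They say nothing about a blow-down that is singular along a single plane or along a curved cone.

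\medskip

The key step is a barrier $W$ adapted to two planes. The function $W+|z|^2/2$ is the convex envelope of the restriction of $|z|^2/2$ to the two planes. The idea that convex envelopes produce supersolutions is due to Alvarez, Lasry and Lions \cite{ALL}, and the shifted inverse Hessian is the one used in the Legendre--Lewy transform \cite{SY,Lu1}. We do not use an inverse convexity condition on the operator. Instead, we read the eigenvalues of the shifted inverse Hessian as probabilities. Their sum is easy to bound, and $k$-convexity of $W$ would then place the mode of a sum of Bernoulli variables too far from its mean.

\medskip

Section 2 contains preliminary facts. The barrier is constructed in Section 3, and it is used in Section 4 to prove decay faster than quadratic. The theorems are proved in Section 5.

\section{Preliminaries}

Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. Its closure is $\G_k=\{\sigma_1,\dots,\sigma_k\ge0\}$. We use two standard facts.
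\begin{itemize}
\item $\G_k$ is preserved by adding nonnegative matrices.
\item If $A\in\G_k$ and $j<k$, the restriction of the quadratic form $A$ to a subspace of codimension $j$ lies in $\G_{k-j}$. In particular, $A$ has nonnegative trace on every $m$-plane.
\end{itemize}

A real valued upper semicontinuous function $w$ is \emph{$k$-convex} if $D^2\varphi\in\G_k$ whenever a $C^2$ function $\varphi$ touches $w$ from above. If $w$ is $k$-convex, so is $w^+$. If $w_j\ge0$ are $k$-convex and locally uniformly bounded, so is the upper limit
\begin{align*}
\limsup\nolimits^* w_j(z)=\limsup_{j\to\infty,\ z'\to z}w_j(z').
\end{align*}

The definition gives the following \emph{comparison principle}. Let $D$ be bounded and open, let $w$ be $k$-convex near $\overline D$, and let $Z$ be closed. Suppose that $\Phi\in C(\overline D)\cap C^2(D\setminus Z)$ has $D^2\Phi\notin\G_k$ in $D\setminus Z$. If $w\le\Phi$ on $\partial D\cup(Z\cap D)$, then $w\le\Phi$ in $D$.

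From \eqref{eq} we only need the subsolution property. This says that $u$ is continuous, and that its upper test functions satisfy $D^2\varphi\in\Gamma_k$ and $(\sigma_k/\sigma_l)(D^2\varphi)\ge\inf f$. Choose $c_0>0$ with $(\sigma_k/\sigma_l)(2c_0I)<\inf f$. Then $u-c_0|z|^2$ has no interior local maximum, so
\begin{align}\label{growth}
\max_{\partial B_r}u\ge u(0)+c_0r^2.
\end{align}

The first lemma is a case of the restriction theorem of Harvey and Lawson \cite{HL}.

\begin{lemm}\label{restrict}
The restriction of a $k$-convex function to a subspace $V$ of codimension $j<k$ is $(k-j)$-convex.
\end{lemm}

\begin{proof}
Let $\varphi$ touch $w|_V$ from above at $z_0$. After adding $|z-z_0|^4$ we may assume that the contact is strict. Extend $\varphi$ to be constant in the directions normal to $V$. For large $N$, the function $w-\varphi-N\operatorname{dist}(\cdot,V)^2$ has a local maximum at a point $z_N$, with $z_N\to z_0$. Restricting the Hessian of the test function to $V$ gives $D^2\varphi(z_N)|_V\in\G_{k-j}$. Now let $N\to\infty$.
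\end{proof}

\begin{lemm}\label{Lip}
Write $z=(x,y)\in\R^{k-1}\times\R^m$. There are $\varepsilon_0,C>0$, depending only on $n$, with the following property. Let $g:\{|y|<1\}\to\R^{k-1}$ satisfy $\|g\|_{C^2}\le\varepsilon_0$. Let $w\le1$ be $k$-convex in $B_1$, with $w\le0$ on $\{x=g(y)\}\cap B_1$. Then
\begin{align*}
w(x,y)\le C|x-g(y)|\quad\textit{in }B_{1/2}.
\end{align*}
\end{lemm}

\begin{proof}
Fix $|y_0|<1/2$ and put $s=|x-g(y)|$. On $D=\{s<1/8,\ |y-y_0|<1/8\}$, consider
\begin{align*}
\Phi=8(m+1)s-64ms^2+64|y-y_0|^2.
\end{align*}
Then $\Phi\ge0$ in $D$ and $\Phi\ge1$ on $\partial D$.

At a point where $s>0$, let $X=(x-g(y))/s$. Consider the $m$-plane of vectors
\begin{align*}
(\tau X+Dg(y)\eta,\ \eta),\qquad \tau\in\R,\quad \eta\in\R^m,\quad\eta_m=0.
\end{align*}
On this plane the Euclidean metric is $(1+O(\varepsilon_0))(\tau^2+|\eta|^2)$, and $D^2\Phi$ is the form
\begin{align*}
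-128m\tau^2+128|\eta|^2+O(\varepsilon_0)|\eta|^2.
\end{align*}
Its trace is $-128+O(\varepsilon_0)$, which is negative for small $\varepsilon_0$. Hence $D^2\Phi\notin\G_k$, and $w\le\Phi$ in $D$ by comparison.

Taking $y=y_0$ gives the estimate where $s<1/8$. Elsewhere $w\le1\le8s$.
\end{proof}

We will use the following theorem of Darroch \cite{D}. If $S$ is a finite sum of independent Bernoulli random variables, then every mode $j$ of $S$ satisfies $|j-\mathbb ES|<1$.

\begin{lemm}\label{mode}
Let $\mu_1,\dots,\mu_N\in(0,1)$ and $\lambda_i=\mu_i^{-1}-1$. If $1\le q\le N$ is an integer and $\sum_i(1-\mu_i)\le q$, then
\begin{align*}
\sigma_{q+1}(\lambda)<\sigma_q(\lambda).
\end{align*}
\end{lemm}

\begin{proof}
Let $S$ be the sum of independent Bernoulli variables with means $1-\mu_i$. Then
\begin{align*}
\mathbb P(S=j)=\mu_1\cdots\mu_N\,\sigma_j(\lambda),\qquad\mathbb ES\le q.
\end{align*}
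By Newton's inequalities, the ratio $\sigma_{j+1}/\sigma_j$ decreases with $j$. If $\sigma_{q+1}\ge\sigma_q$, then $\sigma_0\le\dots\le\sigma_{q+1}$. So $S$ has a mode $j\ge q+1\ge\mathbb ES+1$, contrary to Darroch's theorem.
\end{proof}

\section{A barrier for two planes}

In this section and the next, $\Pi_1$ and $\Pi_2$ are $m$-dimensional subspaces with $\Pi_1+\Pi_2=\R^n$. Constants depend only on this pair. Put
\begin{align*}
q=k-1=n-m,\qquad L=\Pi_1\cap\Pi_2,\qquad E_i=\Pi_i\cap L^\perp.
\end{align*}
Then $\dim E_i=q$, and $L^\perp$ is the direct sum of $E_1$ and $E_2$. This sum need not be orthogonal. Write
\begin{align*}
z=t+z',\qquad z'=a+b,\qquad t\in L,\quad a\in E_1,\quad b\in E_2,
\end{align*}
and define
\begin{align*}
W(z)=|a||b|-a\cdot b.
\end{align*}
Since $E_1\cap E_2=\{0\}$, we have
\begin{align}\label{size}
c|a||b|\le W\le C|z'|^2,\qquad |DW|\le C|z'|.
\end{align}
The function $W$ vanishes on $\Pi_1\cup\Pi_2$ and is smooth elsewhere.

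\begin{lemm}\label{barrier}
There is $\delta>0$ such that $D^2W+\delta I\notin\G_k$ outside $\Pi_1\cup\Pi_2$.
\end{lemm}

\begin{proof}
Put $\hat a=a/|a|$, $\hat b=b/|b|$ and $\theta=|a|/(|a|+|b|)$. For $\xi=\xi_1+\xi_2$ with $\xi_i\in E_i$, let $\alpha_1=\hat a\cdot\xi_1$ and $\alpha_2=\hat b\cdot\xi_2$. Differentiating the identity $W+\frac12|z'|^2=\frac12(|a|+|b|)^2$ twice, we find
\begin{align}\label{hess}
B(\xi):=D^2W(\xi,\xi)+|\xi|^2=(\alpha_1+\alpha_2)^2+\frac{|\xi_1|^2-\alpha_1^2}{\theta}+\frac{|\xi_2|^2-\alpha_2^2}{1-\theta}.
\end{align}

\medskip

{\bf Step 1:} $\sigma_k(D^2W)<0$.

\medskip

The form $B$ on $L^\perp$ is nonnegative, and its kernel is spanned by $e=\hat a-\hat b$. Let
\begin{align*}
B_0(\xi)=\frac{|\xi_1|^2}{\theta}+\frac{|\xi_2|^2}{1-\theta}.
\end{align*}
The minimum over $s$ of $(\alpha_1+s)^2/\theta+(\alpha_2-s)^2/(1-\theta)$ is $(\alpha_1+\alpha_2)^2$. Therefore $B(\xi)=\min_sB_0(\xi+se)$.

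Let $P_i$ be the orthogonal projection of $L^\perp$ onto $E_i$, and set $R=\theta P_1+(1-\theta)P_2$. For $\eta\in L^\perp$ with $\eta\perp e$, we obtain
\begin{align*}
\sup_\xi\big(2\eta\cdot\xi-B(\xi)\big)=\sup_\xi\big(2\eta\cdot\xi-B_0(\xi)\big)=R\eta\cdot\eta.
\end{align*}
Thus the inverse of $B$ on $e^\perp\cap L^\perp$ is the compression of $R$ to this space. Denote its eigenvalues by $\mu_1,\dots,\mu_{2q-1}$.

Since $E_1+E_2=L^\perp$ and $E_1\cap E_2=\{0\}$, we have $0<R<I$. Also $\operatorname{tr}R=q$. It follows that $\mu_i\in(0,1)$ and
\begin{align*}
\sum_i\mu_i=q-\frac{Re\cdot e}{|e|^2}>q-1,\qquad\text{that is,}\qquad\sum_i(1-\mu_i)<q.
\end{align*}
The eigenvalues of $D^2W$ are the numbers $\lambda_i=\mu_i^{-1}-1$, the number $-1$, and zeros corresponding to $L$. By Lemma \ref{mode},
\begin{align*}
\sigma_k(D^2W)=\sigma_{q+1}(\lambda)-\sigma_q(\lambda)<0.
\end{align*}

\medskip

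{\bf Step 2:} Uniformity.

\medskip

Suppose that $D^2W(z_j)+\delta_jI\in\G_k$ with $\delta_j\to0$. The Hessian depends only on $(\hat a,\hat b,\theta)$, and we may assume that these converge. By Step 1, the limit of $\theta_j$ is $0$ or $1$. By symmetry, assume that it is $1$.

The subspace $S_j=\Pi_1+\R\hat b_j$ has codimension $k-2$, so the restriction of $D^2W(z_j)+\delta_jI$ to $S_j$ lies in $\G_2$. For $\xi=\tau+\xi_1+\alpha_2\hat b_j$ with $\tau\in L$, formula \eqref{hess} gives
\begin{align*}
D^2W(z_j)(\xi,\xi)=2\alpha_2(\hat a_j-\hat b_j)\cdot\xi_1+(\theta_j^{-1}-1)\big(|\xi_1|^2-\alpha_1^2\big).
\end{align*}
In the limit, the form $2\alpha_2(\hat a-\hat b)\cdot\xi_1$ on $\Pi_1+\R\hat b$ lies in $\G_2$.

The two linear factors of this form are independent. Indeed, at $\xi=\hat a$ the first vanishes and the second equals $1-\hat a\cdot\hat b>0$. So the form has one positive eigenvalue, one negative eigenvalue, and no other nonzero eigenvalue. Its $\sigma_2$ is therefore negative, which is a contradiction.
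\end{proof}

\section{Decay at a crossing}

The barrier $W$ is homogeneous of degree two. The margin $\delta$ in Lemma \ref{barrier} lets us improve on this degree.

\begin{prop}\label{decay}
There are $\beta>2$ and $C>0$ such that the following holds. If $w\le1$ is $k$-convex in $B_1$ and $w\le0$ on $(\Pi_1\cup\Pi_2)\cap B_1$, then
\begin{align*}
w(z)\le C|z|^\beta\quad\textit{in }B_1.
\end{align*}
\end{prop}

\begin{proof}
Let $Z_r=\{|z'|\le r,\ |t|\le r\}$. If $L=\{0\}$, the terms and boundary pieces involving $t$ are absent. We always apply the comparison principle with $Z=\Pi_1\cup\Pi_2$.

We first bound $w$ by a multiple of $W$. Lemma \ref{Lip} with $g=0$, applied to each plane, gives $w\le C\min\{|a|,|b|\}$ in $Z_{1/4}$. Where $|z'|=1/4$, we have $\max\{|a|,|b|\}\ge1/8$. By \eqref{size}, there is $K_0\ge128/\delta$ such that $w\le K_0W$ on $Z_{1/4}\cap\{|z'|=1/4\}$.

For $|t_0|\le1/8$, consider
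\begin{align*}
\Phi=K_0W+64|t-t_0|^2\quad\text{on}\quad\{|z'|<1/4,\ |t-t_0|<1/8\}.
\end{align*}
Then $w\le\Phi$ on the boundary and on the two planes. Moreover $D^2\Phi\le K_0(D^2W+\delta I)$, so $D^2\Phi\notin\G_k$ by Lemma \ref{barrier}. Hence $w\le\Phi$. Taking $t=t_0$, we get
\begin{align}\label{start}
w\le K_0W\quad\text{in }Z_{1/8}.
\end{align}

Next we claim that there is $\eta\in(0,1/2)$ such that, for $K>0$ and $r\le1/8$,
\begin{align}\label{step}
w\le KW\ \text{ in }Z_r\quad\Longrightarrow\quad w\le\Big(1-\frac{3\eta}4\Big)KW\ \text{ in }Z_{r/2}.
\end{align}
Fix $|t_0|\le r/2$. On $D=\{|z'|<r,\ |t-t_0|<r/2\}$, consider
\begin{align*}
\Phi=K\Big(hW+\frac\delta8|t-t_0|^2\Big),\qquad h=1-\eta+\eta\frac{|z'|^2}{r^2}\in\Big[\frac12,1\Big].
\end{align*}
Where $|z'|=r$ we have $h=1$, so $\Phi\ge KW$. Where $|t-t_0|=r/2$, \eqref{size} gives
\begin{align*}
\Phi-KW\ge K\Big(\frac{\delta}{32}-C\eta\Big)r^2\ge0
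\end{align*}
for small $\eta$. On the two planes, $\Phi\ge0\ge w$.

By \eqref{size} again, $|D^2(hW)-hD^2W|\le C\eta$ in $D$ away from the planes. If $C\eta\le\delta/4$, then
\begin{align*}
D^2\Phi\le K\Big(hD^2W+\frac\delta2I\Big)\le Kh\,(D^2W+\delta I).
\end{align*}
Thus $D^2\Phi\notin\G_k$, and $w\le\Phi$ in $D$. Taking $t=t_0$ and $|z'|\le r/2$ proves \eqref{step}.

By \eqref{start}, \eqref{step} and \eqref{size},
\begin{align*}
w\le CK_0\Big(1-\frac{3\eta}{4}\Big)^j4^{-j}\quad\text{in }Z_{2^{-j}/8}.
\end{align*}
The proposition follows with $\beta=2-\log_2(1-3\eta/4)$.
\end{proof}

This already gives an interior estimate for \eqref{eq}. Suppose that $u$ is a solution with $u(0)=0$ and $u\le M$ in $B_1$, where $M\ge1$. Let $\omega$ be the supremum of $u$ on $(\Pi_1\cup\Pi_2)\cap B_1$. Applying Proposition \ref{decay} to $(u-\omega)/M$ and using \eqref{growth}, we find $c_0r^2\le\omega+CMr^\beta$ for all $r<1$. Choosing $r^{\beta-2}$ to be a small multiple of $1/M$, we get
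\begin{align*}
\sup_{(\Pi_1\cup\Pi_2)\cap B_1}u\ \ge\ c\,M^{-2/(\beta-2)},
\end{align*}
where $c>0$ also depends on $c_0$. For $k-l\ge3$, the examples in \cite{U,Lu2} show that no such bound holds on a single plane.

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{C}]
(i) First let $\Pi_1\ne\Pi_2$ be any two $m$-dimensional subspaces on which $w\le0$. Write $V=\Pi_1+\Pi_2$ and $\dim V=m+q$, with $q\ge1$. By Lemma \ref{restrict}, $w|_V$ is $(q+1)$-convex. Since $m=\dim V-(q+1)+1$, Proposition \ref{decay} applies in $V$ to $w(Rz)/(2CR^2)$ for $R\ge1$. It gives
\begin{align*}
w(z)\le C'R^{2-\beta}|z|^\beta\quad\text{for }z\in V\cap B_R.
\end{align*}
Letting $R\to\infty$, we get $w\le0$ on $V$.

Now suppose that $w\le0$ on a subspace $V$ with $\dim V\ge m$, and on an $m$-dimensional subspace $\Pi$. Every point of $V+\Pi$ lies in $\Pi'+\Pi$ for some $m$-dimensional subspace $\Pi'\subset V$. Hence $w\le0$ on $V+\Pi$. Finitely many such steps prove (i).

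(ii) Let $w_j(z)=w^+(jz)/j^2$ and $\bar w=\limsup^*w_j$. Then $\bar w$ is $k$-convex and $0\le\bar w\le C|z|^2$. By \eqref{growth}, $\max_{\overline B_1}\bar w\ge c_0$.

Let $\Pi$ be one of the subspaces in the statement, and fix $R\ge1$. Then $\varepsilon_j=\sup_{\Pi\cap B_R}w_j\to0$. Lemma \ref{Lip}, rescaled to $B_R$, gives
\begin{align*}
w_j\le\varepsilon_j+C'R\operatorname{dist}(\cdot,\Pi)\quad\text{in }B_{R/2}.
\end{align*}
So $\bar w=0$ on $\Pi$. If these subspaces spanned $\R^n$, then (i) would give $\bar w\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Subtracting $\ell$, we may assume that $u(0)=0$ and $u\le0$ on each $M_i$. Suppose that the planes $\Pi_i=T_0M_i$ span $\R^n$. Put
\begin{align*}
Q(r)=r^{-2}\max_{\overline B_r}u.
\end{align*}
By \eqref{growth}, $Q\ge c_0$.

We claim that for every large $j$ there is $r_j<j^{-2}$ such that
\begin{align}\label{scale}
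Q(r)\le2Q(r_j)\quad\text{for }r_j\le r\le jr_j.
\end{align}
If this fails for some $j$, then every $r<j^{-2}$ admits $r'\in(r,jr]$ with $Q(r')>2Q(r)$. Starting from $r$, repeat this step until the radius lies in $[j^{-2},j^{-1}]$. The process ends because $Q$ is bounded on $[r,j^{-1}]$, and it takes at least $\log_j(j^{-2}/r)$ steps. Hence
\begin{align*}
Q(r)\le2^{-\log_j(j^{-2}/r)}\sup_{[j^{-2},j^{-1}]}Q.
\end{align*}
The right side tends to $0$ as $r\to0$, contrary to $Q\ge c_0$. This proves the claim.

Define
\begin{align*}
w_j(z)=\frac{u^+(r_jz)}{r_j^2Q(r_j)},\qquad w=\limsup\nolimits^*w_j.
\end{align*}
By \eqref{scale}, $w_j\le2R^2$ in $B_R$ for $1\le R\le j$. So $w$ is $k$-convex in $\R^n$ and $0\le w\le2(1+|z|^2)$. Since $\max_{\overline B_1}w_j=1$, we also have $\max_{\overline B_1}w\ge1$.

Fix $R\ge1$ and $i$. Over the unit ball of $\Pi_i$, the submanifold $(Rr_j)^{-1}M_i$ contains a graph whose $C^2$ norm tends to $0$. Apply Lemma \ref{Lip} to $w_j(Rz)/(2R^2)$ and let $j\to\infty$. We obtain
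\begin{align*}
w\le CR\operatorname{dist}(\cdot,\Pi_i)\quad\text{in }B_{R/2}.
\end{align*}
Thus $w=0$ on every $\Pi_i$. By Theorem \ref{C}(i), $w\equiv0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $m=n-2$. Suppose that two flats meet at $0$ and lie in different planes $\Pi_1,\Pi_2$. The two affine functions agree on $L=\Pi_1\cap\Pi_2$, so they have a common affine extension. After subtracting it and rescaling quadratically, we may assume that $u$ is defined in $B_3$ and vanishes on $(\Pi_1\cup\Pi_2)\cap B_3$.

By Theorem \ref{A}, $V=\Pi_1+\Pi_2$ is a hyperplane, say $V=\{z_n=0\}$. Then $\dim L=m-1$, and $u|_V$ is $2$-convex by Lemma \ref{restrict}.

We first show that $u\le0$ near $0$ in $V$. The two planes cut $V$ into four wedges. In suitable orthonormal coordinates $(t,x,s)\in L\times\R\times\R$, a given wedge is $\{s>\gamma|x|\}$ for some $\gamma>0$. Let
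\begin{align*}
\psi=\varepsilon(1-|t|^2+mx^2)-s,\qquad D=\{s>\gamma|x|,\ |x|<1,\ \psi>0\}.
\end{align*}
In $D$ we have $\gamma|x|<s<\varepsilon(1+m)$. So for small $\varepsilon$, $D\subset B_2$, and $\partial D$ lies in the union of $\{\psi=0\}$ and the sides of the wedge.

The unit normal to the level sets of $\psi$ is within $O(\varepsilon)$ of the $s$-axis. Hence the trace of $D^2\psi$ on the $m$-plane $(D\psi)^\perp\subset V$ is
\begin{align*}
2\varepsilon m-2\varepsilon(m-1)+O(\varepsilon^3)>0.
\end{align*}
For every $\tau>0$, the Hessian of $\tau/\psi$ therefore has negative trace on this plane, and does not lie in $\G_2$. The function $\tau/\psi$ is positive on the sides of the wedge and tends to $+\infty$ at $\{\psi=0\}$. So $u-\tau/\psi$ cannot have a positive supremum in $D$. Letting $\tau\to0$ gives $u\le0$ in $D$. Doing this in all four wedges, we find that $u\le0$ on $V\cap B_{4r}$ for some $r>0$.

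Next apply Lemma \ref{Lip} in the balls $B_{3r}(\bar z)$, with $\bar z\in V$ and $|\bar z|\le r$, to an $m$-plane in $V$ through $\bar z$. This gives
\begin{align*}
u(\bar z,z_n)\le C|z_n|\quad\text{for }|\bar z|\le r,\ |z_n|\le r.
\end{align*}
For $0<h<r$, set
\begin{align*}
P=Ch\Big(\frac{2|\bar z|^2}{r^2}+\frac{2z_n^2}{h^2}-1\Big).
\end{align*}
On the boundary of $\{|\bar z|<r,\ |z_n|<h\}$ we have $P\ge Ch\ge u$, while $P(0)<0=u(0)$. So $u-P$ has an interior maximum, and $\sigma_3(D^2P)\ge\inf f$. On the other hand, $D^2P$ has one eigenvalue of order $1/h$ and $n-1$ eigenvalues of order $h$. Thus $\sigma_3(D^2P)=O(h)$, which is a contradiction for small $h$.
\end{proof}

We end with the two examples announced in the introduction.

\medskip

\emph{The dimension $m$ cannot be lowered in Theorem \ref{C}}(i). Let $n=2k$ and $w=|y_1||y_2|$ on $\R^k\times\R^k$. This function grows quadratically and vanishes on two planes of dimension $k=m-1$ that span $\R^n$. We check that it is $k$-convex.

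Away from the planes, its Hessian has eigenvalues $1$ and $-1$, together with $\rho=|y_2|/|y_1|$ and $\rho^{-1}$, each of multiplicity $k-1$. Hence
\begin{align*}
\sum_j\sigma_j(D^2w)s^j=(1-s^2)(1+\rho s)^{k-1}(1+\rho^{-1}s)^{k-1}.
\end{align*}
The coefficients $b_j$ of $(1+\rho s)^{k-1}(1+\rho^{-1}s)^{k-1}$ are unimodal and symmetric about $j=k-1$. So $\sigma_j=b_j-b_{j-2}\ge0$ for $j\le k$.

At nonzero points of the planes there are no upper test functions. At the origin it suffices to consider quadratic forms lying above $w$. Such a form can be lowered by a multiple of $|z|^2$ until it touches $w$ at a nonzero point, so its Hessian lies in $\G_k$.

\medskip

\emph{Theorem \ref{B} fails for $k\ge5$.} We use the Pogorelov--Urbas construction. Choose an integer $j$ with $k/2<j\le k-2$, and write $z=(x,y)\in\R^j\times\R^{n-j}$. On a small ball, a large multiple $v$ of $|x|^{2j/k}(1+|y|^2)$ is a convex subsolution of $\sigma_k(D^2u)=1$.

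The solution $u$ with the boundary values of $v$ satisfies $u\ge v\ge0$. By Lemma \ref{restrict} it is subharmonic on $\{x=0\}$, and it vanishes on the boundary of this set. Hence $u=0$ on $\{x=0\}$. This plane has dimension at least $m+1$, so it contains different flats that meet.

\end{document}
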